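\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\ov}{\overline}
\newcommand{\zdz}{{z\partial_z}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$tt^*$ geometry along the Euler flow]
{$tt^*$ geometry along the Euler flow, rescaled frames,
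and the case of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oscillating integrals define $tt^*$ geometry on the base of a semiuniversal
unfolding of a hypersurface singularity. Hertling proved for semisimple and
for nilpotent starting points that far out along the Euler flow the hermitian
metric is positive definite and the eigenvalues of the supersymmetric index
approach the centered exponents.

A short proof is given here, valid for every starting point. After rescaling
by the weight grading, a local frame of the Brieskorn lattice converges to the
frame of a polarized pure Hodge structure. One gluing lemma makes this frame
global, and the same lemma removes the Stokes matrices. The statements on the
metric and on the index are both read off from the limit.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

\noindent
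In 2002 Hertling \cite{He3} constructed the $tt^*$ geometry of Cecotti and
Vafa \cite{CV1}\cite{CV2} for an arbitrary isolated hypersurface singularity
$f:(\C^{n+1},0)\to(\C,0)$. Let $F$ be a semiuniversal unfolding of $f$, with
a small ball $M$ as base space. For $t\in M$ the oscillating integrals of
$F_t$ form a $(TERP)$-structure $H_t$. This is a vector bundle on $\C$ with a
meromorphic connection, a real structure and a pairing. The real structure
extends it to a bundle $\hat H_t$ on $\P^1$. If $\hat H_t$ is trivial, then
$H_t$ is called {\it pure}, and the space of global sections carries a
hermitian form $h$ and an endomorphism $\QQ$, the supersymmetric index.

Let $E$ be the Euler field on $M$. Following $E+\ov E$ for a time $\rho$
replaces $H_t$ by its pullback $H_t(\rho)$ under $z\mapsto e^{-\rho}z$
(lemma \ref{t5.2}). As in \cite[Remark 8.5]{He3}, this rule also continues the
structure after the orbit has left $M$. Let $\Exp(F_t)$ be the tuple of the
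exponents of all singular points of $F_t$.

\begin{theorem}\label{t1.1}
Let $t$ be any point of $M$. For all large $\rho\in\R$ the structure
$H_t(\rho)$ is pure and $h$ is positive definite. As $\rho\to\infty$, the
eigenvalues of $\QQ$ converge to $\Exp(F_t)-\frac{n+1}{2}$.
\end{theorem}

This is \cite[Conjecture 1.4]{He3}. The main result \cite[Theorem 1.5]{He3}
consists of two cases of it: $F_t$ is a Morse function with distinct critical
values, or $0$ is its only critical value. The existence theorem
\cite[Theorem 1.3]{He3} will be recovered too. The notion of CDV-structure
in it is recalled in section \ref{s5.3}.

\begin{theorem}\label{t1.2}
The set $R$ of all $t\in M$ such that $H_t$ is not pure is real analytic,
nowhere dense and invariant under the flow of $i(E-\ov E)$. Every Frobenius
manifold structure on $M$ given by the construction of K. Saito and M. Saito
extends canonically to a CDV-structure on $M-R$.
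\end{theorem}

The statements are known; the subject of this paper is the proof of theorem
\ref{t1.1}. In \cite{He3} the Morse case is deduced from a result of Dubrovin
\cite{Du}. The other case rests on \cite[Theorem 7.20]{He3}. Its proof starts
from the fact that a polarized mixed Hodge structure generates a nilpotent
orbit \cite{CaKS}. It continues in five steps, which involve a deformation of
a Gamma factor, computations with Deligne's $I^{p,q}$, and estimates of
determinants and of higher order terms. Hertling and Sevenheck \cite{HS1}
obtained positivity for all $t$ by combining that theorem with a Riemann
boundary value problem. The limit of $\QQ$ in the irregular case was
determined by Mochizuki \cite{Mo} with wild harmonic bundles, and for
Fourier--Laplace transforms of variations of Hodge structures by Sabbah
\cite{Sab2} with twistor $\mathcal D$-modules.

None of these results is used below. In the regular singular case we apply
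$\rho^{Y/2}$, where $Y$ is a real grading of the weight filtration, directly
to a local frame of $H_t(\rho)$. The higher order terms, the logarithms and
the failure of the mixed Hodge structure to split all disappear in the single
limit \eqref{3.7}, and the Gamma factor is invisible there. What remains is a
frame $z^B$ with a constant semisimple $B$. Since frames converge, the metric
and the connection converge with them, and $\QQ$ needs no separate analysis.
Thus we obtain the following abstract form of theorem \ref{t1.1}.

\begin{theorem}\label{t1.3}
Let $H$ be a mixed $(TERP(w))$-structure (definitions \ref{t3.1} and
\ref{t4.1}) with exponents $\alpha_1,...,\alpha_\mu$. For all large $\rho$ the
structure $H(\rho)$ is pure and $h$ is positive definite. The eigenvalues of
$\QQ$ converge to $\alpha_1-\frac w2,...,\alpha_\mu-\frac w2$.
\end{theorem}

Chapter \ref{s2} contains the gluing lemma. Theorem \ref{t1.3} is proved in
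chapter \ref{s3} for regular singular structures and in chapter \ref{s4} in
general. Chapter \ref{s5} treats singularities. It takes from the literature
the same facts about Brieskorn lattices as \cite{He3} does. They are listed in
section \ref{s5.1}, and none of them concerns $\hat H_t$, $h$ or $\QQ$.

\bigskip
Several ideas are borrowed. Rescaling by a weight grading goes back to Schmid
\cite{Sch} and to Cattani, Kaplan and Schmid \cite{CaKS}, and it is central in
\cite{SabS}. Approximation of twistor structures by their graded quotients is
the method of \cite{Mo}; for a related limit in quantum cohomology see
\cite{Ir}. Lemma \ref{t2.1} is a variant of Cartan's lemma on matrices near the
identity. The first half of the proof of lemma \ref{t3.3} reproves the split
case \cite[Lemma 3.12]{CaKS} by the Cayley transform. The exponential factor
which makes the Stokes matrices small in chapter \ref{s4} comes from
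\cite{Du}\cite{CV2}\cite{HS1}. Section \ref{s5.3} is a condensed form of
arguments in \cite[ch. 2, 4 and 5]{He3} and is included for completeness.

\section{$(TERP)$-structures and a gluing lemma}\label{s2}

\noindent
Section \ref{s2.1} fixes the conventions, which agree with \cite{He3}.
Section \ref{s2.2} provides the tool for constructing global sections.

\subsection{Notations}\label{s2.1}

Let $w\in\Z$. A {\it $(TERP(w))$-structure} consists of a holomorphic vector
bundle $H\to\C$, a connection $\nabla$ whose only pole is at $0$ and has order
$\leq2$, a flat real structure on $H|_{\C^*}$, and a flat $(-1)^w$-symmetric
pairing $P:H_z\times H_{-z}\to\C$ for $z\neq0$. One requires that
$\ov{P(a,b)}=(-1)^wP(\ov a,\ov b)$ and that
$$g(a,b)(z):=z^{-w}P(a(z),b(-z))$$
is holomorphic and nondegenerate at $0$. For $\rho\in\C$ the pullback of all
these data under $z\mapsto e^{-\rho}z$ is denoted by $H(\rho)$.

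Let $H^\infty$ be the space of multivalued flat sections. We write sections of
$H|_{\C^*}$ as $H^\infty$-valued functions on the universal covering of $\C^*$,
so that $\nabla$ is the ordinary derivative. Put
\begin{equation}\label{2.1}
(\tau a)(z):=z^w\,\ov{a(1/\ov z)}\ ,
\end{equation}
where $1/\ov z$ is given the same argument as $z$. The extension $\hat H$ of
$H$ to $\P^1$ is defined by declaring $\tau a$ holomorphic at $\infty$ when $a$
is holomorphic at $0$. From \eqref{2.1} one gets
\begin{equation}\label{2.2}
g(\tau a,\tau b)(z)=\ov{g(a,b)(1/\ov z)}\ ,\qquad
\nabla_\zdz\,\tau=\tau\,(w-\nabla_\zdz)\ .
\end{equation}

Suppose that $H$ is pure, that is, $\hat H$ is trivial. Then $\tau$ induces an
antilinear involution $\kappa$ of $\Gamma(\P^1,\hat H)\cong H_0$. By
\eqref{2.2} and Liouville's theorem, $g$ is constant on global sections, and
$h:=g(\cdot,\kappa\,\cdot)$ is hermitian. Explicitly,
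\begin{equation}\label{2.3}
h(a,b)=(-1)^wP\bigl(a(z),\ov{b(-z)}\bigr)\qquad\text{whenever }|z|=1\ .
\end{equation}
For the same reasons the connection acts on global sections by
\begin{equation}\label{2.4}
\nabla_\zdz=\frac1z\,\UU+\frac w2-\QQ-z\,\kappa\,\UU\kappa\ ,
\qquad \kappa\QQ\kappa=-\QQ\ ,
\end{equation}
with constant endomorphisms $\UU$ and $\QQ$. This defines $\QQ$.

\subsection{Gluing of frames}\label{s2.2}

Fix a normed vector space $G$ of finite dimension. A {\it frame} of a bundle
over an open set is an isomorphism from the trivial bundle with fiber $G$.

We will use two coverings $\C^*=\Omega_+\cup\Omega_-$:
\begin{align}
\Omega_+&=\{0<|z|<2\}\ ,&\Omega_-&=\{|z|>\tfrac12\}\ ,\label{2.5}\\
\Omega_+&=\{|\arg z-\theta|<\tfrac\pi2+\varepsilon\}\ ,&
\Omega_-&=-\Omega_+\ ,\label{2.6}
\end{align}
where $\theta\in\R$ and $0<\varepsilon<\frac\pi4$. Put
$\ell(z):=|z|+|z|^{-1}$.

\begin{lemma}\label{t2.1}
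For each of these coverings there are constants $\delta_0,c>0$ with the
following property. Let $\hat H$ be a holomorphic bundle on $\P^1$, and let
$\sigma_\pm$ be holomorphic frames over $\Omega_\pm$ which are bounded near $0$
and $\infty$ together with their inverses. Suppose that on
$\Omega_+\cap\Omega_-$
$$\sigma_-=\sigma_+(1+J)\ ,\qquad \ell\cdot|J|\leq\delta\leq\delta_0\ .$$
Then $\hat H$ has a holomorphic frame $\sigma$ over $\P^1$ with
$\sigma=\sigma_\pm X_\pm$ and $|X_\pm-1|\leq c\delta$ on $\Omega_\pm$.
\end{lemma}

\begin{proof}
Choose a smooth function $\chi:\C^*\to[0,1]$ with $\supp\chi\subset\Omega_-$
and $\supp(1-\chi)\subset\Omega_+$, depending only on $|z|$ in case \eqref{2.5}
and only on $\arg z$ in case \eqref{2.6}. Then $z\,\partial_{\ov z}\chi$ is
bounded. All constants below depend only on $\chi$.

The smooth frame $\sigma_0:=(1-\chi)\sigma_++\chi\sigma_-$ equals
$\sigma_\pm(1+O(\delta))$ on $\Omega_\pm$. It satisfies
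$\partial_{\ov z}\sigma_0=\sigma_0b$ with
$$b=(1+\chi J)^{-1}J\,\partial_{\ov z}\chi
=O\bigl(\delta/(1+|z|^2)\bigr)\ .$$
The integral $\int_\C(1+|\zeta|^2)^{-1}|\zeta-z|^{-1}d^2\zeta$ is bounded in
$z$. This is clear for the part $|\zeta-z|\leq1$, and for the rest it follows
from H\"older's inequality with exponents $\frac32$ and $3$. So the integral
operator in the equation
$$X(z)=1+\frac1\pi\int_\C\frac{b(\zeta)X(\zeta)}{\zeta-z}\,d^2\zeta$$
has norm $O(\delta)$ on bounded continuous functions $X:\C\to\End(G)$. For
small $\delta$ the geometric series gives a solution $X=1+O(\delta)$. It
satisfies $\partial_{\ov z}X=-bX$ as a distribution. Hence
$\sigma:=\sigma_0X$ is a holomorphic frame over $\C^*$. Both $\sigma$ and
$\sigma^{-1}$ are bounded near $0$ and $\infty$, so they extend to $\P^1$.
\end{proof}

\section{Regular singular $(TERP)$-structures}\label{s3}

\noindent
In this chapter $H$ is a $(TERP(w))$-structure of rank $\mu$ with a regular
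singularity at $0$, and the eigenvalues of its monodromy lie on the unit
circle. Section \ref{s3.1} states the Hodge theoretic hypothesis. Section
\ref{s3.2} is linear algebra and describes the limit. Section \ref{s3.3}
proves convergence to it.

\subsection{Filtrations and pairings}\label{s3.1}

Write the monodromy on $H^\infty$ as $M_{mon}=M_se^N$, with $M_s$ semisimple
and $N$ nilpotent. Let $H^\infty_\lambda$ be the eigenspaces of $M_s$, and put
$\nu:=-N/2\pi$. Every germ $s\in\OO(H)_0$ has a convergent expansion
$$s(z)=z^{-i\nu}\sum_\beta z^\beta s_\beta\ ,\qquad
s_\beta\in H^\infty_{e^{-2\pi i\beta}}\ ,$$
with real $\beta$ bounded below. Let $F_\beta$ be the space of the coefficients
$s_\beta$ of those germs which have no terms of order $<\beta$. Then
$F_{\beta-1}\subset F_\beta$. The {\it exponents} $\alpha_1,...,\alpha_\mu$ are
the numbers $\beta$, counted with multiplicity $\dim F_\beta/F_{\beta-1}$.
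Put $m:=w$ on $H^\infty_1$ and $m:=w-1$ on
$H^\infty_{\neq1}:=\bigoplus_{\lambda\neq1}H^\infty_\lambda$. The Hodge
filtration is
\begin{equation}\label{3.1}
F^pH^\infty_\lambda:=F_\beta\ ,\qquad\text{where }\lambda=e^{-2\pi i\beta}
\text{ and }p=m-\lfloor\beta\rfloor\ .
\end{equation}

The pairing $P$ amounts to a nondegenerate monodromy invariant bilinear form
$L$ on $H^\infty$, through $P(a(z),b(-z))=L(a(z),b(e^{\pi i}z))$. Let
$W_\bullet$ be the weight filtration of $N$, centered at $0$. It is real and
$M_s$-invariant, and $L(W_k,W_l)=0$ for $k+l<0$. The space
$$G:=\bigoplus_l\Gr^W_lH^\infty$$
inherits the real structure, $M_s$ and $F$. It also inherits an endomorphism
$\nu_0$ of degree $-2$ from $\nu$, and from $L$ a form $L_0$ which pairs degree
$l$ with degree $-l$. Define
\begin{equation}\label{3.2}
S_0(a,b):=(2\pi i)^w\cdot
\begin{cases}L_0(a,b)&\text{on }G_1\ ,\\
L_0(a,(1-M_s)^{-1}b)&\text{on }G_{\neq1}\ .\end{cases}
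\end{equation}
The map $\nu_0$ is an infinitesimal isometry of $S_0$. A vector $a\in G$ of
degree $l\geq0$ is {\it primitive} if $\nu_0^{l+1}a=0$.

\begin{definition}\label{t3.1}
$H$ is {\it mixed} if the following holds on $G_1$ and on $G_{\neq1}$.

(a) $F^\bullet$ defines a Hodge structure of weight $m+l$ in degree $l$, and
$\nu_0$ has type $(-1,-1)$.

(b) On the primitive vectors of degree $l$, different Hodge types are
orthogonal for $S_0(a,\nu_0^l\ov b)$, and $i^{p-q}S_0(a,\nu_0^l\ov a)>0$ for
$a\neq0$ of type $(p,q)$.
\end{definition}

\begin{remark}\label{t3.2}
The hypothesis in \cite[Theorem 7.20]{He3} and \cite{HS1} is that
$(S,-N,\widetilde F^\bullet)$ gives polarized mixed Hodge structures of weight
$m$ on $H^\infty_1$ and $H^\infty_{\neq1}$. Here $S(a,b)$ is
$(2\pi i)^wL(a,\frac{N}{e^N-1}b)$, respectively
$(2\pi i)^wL(a,(1-M_{mon})^{-1}b)$, and
$\widetilde F^\bullet=\Gamma(\alpha-i\nu)^{-1}F^\bullet$ on
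$H^\infty_{e^{-2\pi i\alpha}}$ for $0<\alpha\leq1$. The form $S$ induces $S_0$
on $G$, and $\Gamma(\alpha-i\nu)$ induces the scalar $\Gamma(\alpha)$. So this
hypothesis implies (a) and (b).
\end{remark}

\subsection{The limit Hodge structure}\label{s3.2}

\begin{lemma}\label{t3.3}
If $H$ is mixed, then $G$ has a semisimple endomorphism $B$ with eigenvalues
$\alpha_1,...,\alpha_\mu$ and with the following properties.

(a) $e^{i\nu_0}F_\beta G=\bigoplus_{k\in\Z_{\geq0}}\ker(B-\beta+k)$ for all
$\beta$.

(b) $\ov B=w-B$.

(c) $h_0(a,b):=(-1)^wL_0(a,\ov{e^{\pi iB}b})$ is a positive definite hermitian
form.
\end{lemma}

\begin{proof}
We work on $G_1$ or on $G_{\neq1}$, so $m$ is fixed. For a primitive vector $a$
of type $(p,q)$ and degree $l=p+q-m$, define vectors $b_k(a)$ by
$$b_a(x):=(1+x)^l\exp\Bigl(i\nu_0\frac{1-x}{1+x}\Bigr)a
=\sum_{k=0}^lb_k(a)x^k\ .$$
Let $K^r$ be the span of all $b_k(a)$ with $p-k=r$. For real $x,y$ and a second
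primitive vector $a'$ of type $(p,q)$ one has
\begin{align*}
e^{-i\nu_0}b_a(x)&=\sum_{j=0}^l\frac{(-2ix)^j(1+x)^{l-j}}{j!}\,\nu_0^ja\ ,\\
\ov{b_a(x)}&=x^l\,b_{\ov a}(1/x)\ ,\\
S_0\bigl(b_a(x),\ov{b_{a'}(y)}\bigr)
&=\frac{(-2i)^l(1-xy)^l}{l!}\,S_0(a,\nu_0^l\ov{a'})\ .
\end{align*}
For the last formula move both exponentials to the right; only the term with
$\nu_0^l$ contributes. If $a'$ is primitive of another type, the left side
vanishes.

By the first formula, $e^{-i\nu_0}b_k(a)$ is a combination of
$a,\nu_0a,...,\nu_0^ka$ with nonzero last coefficient. So by the Lefschetz
decomposition the $K^r$ form a direct sum decomposition, and
$e^{i\nu_0}F^r=\bigoplus_{r'\geq r}K^{r'}$. The second formula gives
$\ov{K^r}=K^{m-r}$. The third gives, with $r=p-k$,
$$i^{2r-m}S_0\bigl(b_k(a),\ov{b_{k'}(a')}\bigr)
=\frac{2^l\,\delta_{kk'}}{k!\,(l-k)!}\;i^{p-q}S_0(a,\nu_0^l\ov{a'})\ .$$
Hence the $K^r$ are orthogonal for $S_0(a,\ov b)$, and $i^{2r-m}S_0(a,\ov b)$ is
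positive definite on $K^r$.

Each $K^r$ is $M_s$-invariant. Let $B$ act on $K^r\cap G_\lambda$ as the number
$\beta$ with $\lambda=e^{-2\pi i\beta}$ and $r=m-\lfloor\beta\rfloor$. Then (a)
holds by \eqref{3.1}, and (a) determines the eigenvalues. Conjugation replaces
$(r,\lambda)$ by $(m-r,\ov\lambda)$, hence $\beta$ by $w-\beta$. This is (b).
Different eigenspaces of $B$ are $h_0$-orthogonal. On $\ker(B-\beta)$ one has
$h_0(a,b)=(-1)^we^{-\pi i\beta}L_0(a,\ov b)$, and \eqref{3.2} turns this into
$$h_0(a,b)=\frac{c_\beta}{(2\pi)^m}\;i^{2r-m}S_0(a,\ov b)\ ,$$
with $c_\beta=1$ for $\beta\in\Z$ and $c_\beta=|\sin\pi\beta|/\pi$ otherwise.
This proves (c).
\end{proof}

\subsection{Rescaled frames}\label{s3.3}

Identify $H^\infty$ with $G$ by any real $M_s$-invariant splitting of
$W_\bullet$; it exists because $M_s$ is real and semisimple. Let $Y$ be
multiplication by $l$ in degree $l$. For $a\in W_l$ with class $[a]\in\Gr^W_l$,
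comparison of degrees shows that as $\rho\to\infty$
\begin{gather}
\rho^{(Y-l)/2}a\to[a]\ ,\qquad
\rho\cdot\rho^{Y/2}\,\nu\,\rho^{-Y/2}\to\nu_0\ ,\label{3.3}\\
L(\rho^{-Y/2}\,\cdot\,,\rho^{-Y/2}\,\cdot\,)\to L_0\ .\label{3.4}
\end{gather}

\begin{theorem}\label{t3.4}
Let $H$ be regular singular and mixed. For large $\rho$ the bundle
$\widehat{H(\rho)}$ has a global frame $\sigma$ such that
\begin{equation}\label{3.5}
\rho^{Y/2}\sigma(z)\to z^B\qquad(\rho\to\infty)\ ,
\end{equation}
locally uniformly on the universal covering of $\{\frac12<|z|<2\}$. In this
frame $h$ tends to $h_0$, and the coefficients of the matrix
$A=A_{-1}z^{-1}+A_0+A_1z$ of $\nabla_\zdz$ tend to $0$, $B$ and $0$.
\end{theorem}

\begin{proof}
Two filtrations of a vector space can be split simultaneously. So $H^\infty$
has a basis $a_1,...,a_\mu$ of eigenvectors of $M_s$ such that each $F_\beta$
and each $W_l$ is spanned by a part of it. Let $\alpha_k$ and $l_k$ be minimal
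with $a_k\in F_{\alpha_k}\cap W_{l_k}$. Choose germs
\begin{equation}\label{3.6}
s_k(z)=z^{-i\nu}\bigl(z^{\alpha_k}a_k+\text{terms of higher order}\bigr)
\in\OO(H)_0\ .
\end{equation}
Subtracting combinations of the $z^js_k$ with $j\geq0$ raises the order of any
germ as far as one likes, and germs of high order lie in $z\OO(H)_0$. Therefore
the $s_k$ form a basis of $\OO(H)_0$.

The sections $s_{k,\rho}(z):=\rho^{-l_k/2}e^{\rho\alpha_k}s_k(e^{-\rho}z)$ then
trivialize $H(\rho)$ over any given disc, once $\rho$ is large. By \eqref{3.6}
and \eqref{3.3}, for some $\eta>0$,
\begin{equation}\label{3.7}
\begin{split}
\rho^{Y/2}s_{k,\rho}(z)
&=\exp\bigl(i(\rho-\log z)\,\rho^{Y/2}\nu\rho^{-Y/2}\bigr)\,
\rho^{(Y-l_k)/2}\bigl(z^{\alpha_k}a_k+O(e^{-\eta\rho})\bigr)\\
&\longrightarrow\ z^{\alpha_k}e^{i\nu_0}[a_k]\ ,
\end{split}
\end{equation}
locally uniformly on the universal covering of $\C^*$.

Let $Z(z):\C^\mu\to G$ have the columns $z^{\alpha_k-B}e^{i\nu_0}[a_k]$. By
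lemma \ref{t3.3} (a) it is a polynomial in $z$. Its determinant is a nonzero
constant, because the $[a_k]$ form a basis and $\sum\alpha_k$ is the trace of
$B$. So $\sigma_+:=(s_{1,\rho},...,s_{\mu,\rho})Z^{-1}$ is a frame of $H(\rho)$
over $|z|\leq2$, and
$$\rho^{Y/2}\sigma_+(z)\to z^B\ .$$
The formula $\sigma_-a:=\tau(\sigma_+\ov a)$ defines a frame of
$\widehat{H(\rho)}$ over $\frac12\leq|z|\leq\infty$. Since $Y$ is real,
\eqref{2.1} and lemma \ref{t3.3} (b) give
$$\rho^{Y/2}\sigma_-(z)\to z^{w-\ov B}=z^B\ .$$
Thus $\sigma_+^{-1}\sigma_-\to1$ uniformly on $\frac12\leq|z|\leq2$. Lemma
\ref{t2.1} for the covering \eqref{2.5} provides a global frame $\sigma$ with
\eqref{3.5}.

By \eqref{2.3}, \eqref{3.4} and \eqref{3.5},
$$h(\sigma a,\sigma b)=(-1)^wL\bigl(\sigma(1)a,\ov{\sigma(e^{\pi i})b}\bigr)
\to h_0(a,b)\ .$$
The matrix $A=\sigma^{-1}\zdz\sigma$ does not change if $\sigma$ is replaced by
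$\rho^{Y/2}\sigma$. So $A\to B$ uniformly on $|z|=1$, and its Laurent
coefficients converge.
\end{proof}

By \eqref{2.4} the matrix of $\QQ$ is $\frac w2-A_0$. It tends to
$\frac w2-B=\ov B-\frac w2$, which has the eigenvalues $\alpha_k-\frac w2$.
This proves theorem \ref{t1.3} for regular singular structures.

\section{The irregular case}\label{s4}

\noindent
A general mixed structure is assembled on two sectors from regular singular
pieces. We transport the frames of theorem \ref{t3.4} to these sectors and
apply lemma \ref{t2.1} again. The following definition spells out the notion in
\cite[ch. 8 and 9]{HS1}.

\begin{definition}\label{t4.1}
A $(TERP(w))$-structure $H$ is {\it mixed} if the following data exist.

(a) A direct sum $H'=\bigoplus_jH^j$ of regular singular mixed
$(TERP(w))$-structures, and distinct numbers $u_j\in\C$. We write $u$ for the
endomorphism of $H'$ which is $u_j$ on $H^j$.

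(b) A covering \eqref{2.6} such that for $j\neq k$ the function
$\Re\frac{u_j-u_k}{z}$ has no zero on the closure of $\Omega_+\cap\Omega_-$ in
$\C^*$.

(c) Flat real isomorphisms $\Psi_\pm:H'|_{\Omega_\pm}\to H|_{\Omega_\pm}$ with
$P(\Psi_+a,\Psi_-b)=P(a,b)$. In holomorphic frames at $0$, the two maps
$e^{u/z}\Psi_\pm^{-1}$ must have the same asymptotic power series as $z\to0$ in
$\Omega_\pm$, with invertible constant term.

The {\it exponents} of $H$ are those of $H'$.
\end{definition}

\begin{proof}[Proof of theorem \ref{t1.3}]
Consider $T:=\Psi_+^{-1}\Psi_-$ on a component of $\Omega_+\cap\Omega_-$. By
(c), $e^{u/z}Te^{-u/z}-1$ vanishes to infinite order at $0$. A nonzero flat
section of a regular singular connection does not vanish to infinite order.
Hence the blocks of $T$ satisfy $T_{jj}=1$, and $T_{jk}=0$ if
$\Re\frac{u_j-u_k}{z}>0$ on the component.

Pull all data back by $z\mapsto e^{-\rho}z$. Let $\sigma'=\bigoplus\sigma_j$ be
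the sum of the frames which theorem \ref{t3.4} gives for the $H^j(\rho)$. Let
$A'$ be its connection matrix, and let $h_0$ and $B$ be the sums of the limits.
Put
$$\varphi(z):=\exp\bigl(-e^\rho(u/z+\ov uz)\bigr)\ ,\qquad
\sigma_\pm:=\Psi_\pm\,\varphi\,\sigma'\ .$$
For fixed $\rho$ the maps $\Psi_\pm\varphi$ and their inverses are bounded near
$0$ by (c). They commute with $\tau$, so they are bounded near $\infty$ too.
The matrix $J=\sigma_+^{-1}\sigma_--1$ has zero diagonal blocks, and its other
blocks are
$$J_{jk}=\exp\Bigl(e^\rho\Bigl(\frac{u_j-u_k}{z}+(\ov{u_j-u_k})z\Bigr)\Bigr)
\Theta_{jk}\ ,\qquad \Theta:=\sigma'^{-1}T\sigma'\ .$$

Below, $c_1,c_2,c_3$ are positive constants independent of $z$ and $\rho$.
Wherever $T_{jk}\neq0$, the scalar factor has modulus at most
$\exp(-c_1e^\rho\ell)$, by (b) and the identity
$\Re(v/z+\ov vz)=\ell(z)\Re(v|z|/z)$. On the unit circle
$|\Theta|\leq\rho^{c_2}$ by \eqref{3.5}. Since $T$ is flat,
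$\zdz\Theta=[\Theta,A']$, and $A'=O(\ell)$ uniformly in $\rho$ by theorem
\ref{t3.4}. Gronwall's inequality along rays gives
$|\Theta|\leq\rho^{c_2}e^{c_3\ell}$. As $\ell\geq2$, it follows for large
$\rho$ that
$$\ell\cdot|J|\leq\delta:=\exp(-c_1e^\rho)\ .$$
By lemma \ref{t2.1}, $\widehat{H(\rho)}$ has a global frame
$\sigma=\sigma_\pm X_\pm$ with $X_\pm=1+O(\delta)$. So $H(\rho)$ is pure.

On the unit circle $\varphi$ is real, and $\varphi(z)\varphi(-z)=1$. Therefore
\eqref{2.3} at $z=e^{i\theta}$ and (c) give
$$h(\sigma a,\sigma b)=h\bigl(\sigma'X_+(e^{i\theta})a,\,
\sigma'X_-(-e^{i\theta})b\bigr)\to h_0(a,b)\ .$$
The connection matrix of $\sigma_\pm$ is $A'+e^\rho(u/z-\ov uz)$. Cover the
unit circle by two closed half circles in $\Omega_\pm$. There
$\partial_zX_\pm=O(\delta)$ by Cauchy's estimate. So on the unit circle the
connection matrix of $\sigma$ is
$$A=A'+e^\rho(u/z-\ov uz)+O(e^\rho\delta)\ .$$
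Averaging over the circle gives $A_0\to B$. Hence the matrix of $\QQ$ tends to
$\frac w2-B$, as in chapter \ref{s3}.
\end{proof}

\section{The case of hypersurface singularities}\label{s5}

\noindent
Section \ref{s5.1} recalls the structures $H_t$ and the facts about them which
we quote. Theorem \ref{t1.1} is deduced in section \ref{s5.2} and theorem
\ref{t1.2} in section \ref{s5.3}. From now on $w=n+1$.

\subsection{Oscillating integrals}\label{s5.1}

Let $F_t:X_t\to\Delta$, $t\in M$, be a good representative of the unfolding,
where $\Delta$ is a disc. The fiber of $H_t$ at $z\neq0$ is the complex dual of
the group of Lefschetz thimbles, that is, of the $(n+1)$-st homology of $X_t$
relative to the fiber over the boundary point of $\Delta$ in direction $z$.
This defines $\nabla$ and the real structure. The pairing $P$ is
$(-1)^{n(n+1)/2}(2\pi i)^{-w}$ times the dual of the intersection form of
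thimbles in opposite directions.

Extend the Brieskorn lattice of $F_t$, a bundle on $\Delta$, flatly to $\C$. A
global section $\omega$ with moderate growth at infinity gives the section
\begin{equation}\label{5.1}
\hat\omega(z):\ \text{thimble}\longmapsto
\int e^{-s/z}\,\omega(\gamma(s))\,ds
\end{equation}
of $H_t|_{\C^*}$. Here the thimble is swept out by vanishing cycles
$\gamma(s)$, and its path is continued to infinity in direction $z$. The
sections $\hat\omega$ generate $H_t$ at $0$. The same construction for the germ
of $F_t-F_t(x)$ at a critical point $x$ gives a bundle $H^x$.

Let $\circ$ be the multiplication on $TM$, let $e$ be its unit, and put
$C_XY:=-X\circ Y$. We use three known facts. See \cite[section 8.1]{He3} and
\cite{HS2} for accounts in the present conventions.

\medskip
(I) \cite{Ph}\cite{SK}\cite[V.2]{Sab1} The $H_t$ are $(TERP(w))$-structures.
Sending $\hat\omega(0)$ to the classes of $\omega$ at the critical points
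identifies the fiber at $z=0$ with
$\bigoplus_x\Omega^{n+1}_x/dF_t\wedge\Omega^n_x$. The $H_t$ form a holomorphic
bundle $H$ on $\C\times M$ with a flat connection on $\C^*\times M$, for which
$P$ and the real structure are flat. The operators $z\nabla_X$, for holomorphic
vector fields $X$ on $M$, and $\nabla_{\zdz+E}$ have no pole along $z=0$.

\medskip
(II) \cite{Va}\cite{SchSt}\cite[Theorem 10.29]{He2} Each $H^x$ is a regular
singular $(TERP(w))$-structure, and its exponents are the exponents of the
singularity. The data $(S,-N,\widetilde F^\bullet)$ of remark \ref{t3.2} are
Steenbrink's polarized mixed Hodge structures, of weight $w$ on $H^\infty_1$
and of weight $w-1$ on $H^\infty_{\neq1}$. This formulation is
\cite[Theorem 4.3]{HS2}; for the comparison of the pairings see also \cite{BH}.

\medskip
(III) \cite{SK}\cite{SM}\cite[ch. 11]{He2} Each Frobenius manifold
$(M,\circ,e,E,g)$ in theorem \ref{t1.2} has $\Lie_Eg=(2-d)g$ with $d\in\R$. Its
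primitive form identifies $H$ with the pullback of $TM$ to $\C\times M$, in
such a way that $P=z^wg$ and
\begin{equation}\label{5.2}
\nabla=\nabla^g+\frac1zC+\Bigl(\frac1z\,\UU+\frac w2-\VV\Bigr)\frac{dz}z\ .
\end{equation}
Here $\nabla^g$ is the Levi-Civita connection, $\UU=E\circ$ and
$\VV=\nabla^g_E-\Lie_E-\frac{2-d}2$. This fact is needed only for theorem
\ref{t1.2}.

\subsection{Orbits of the Euler field}\label{s5.2}

The first lemma is the classical method of steepest descent \cite{Ph}; compare
\cite[ch. 11]{HS1}. The second is \cite[Lemma 7.19]{He3}. We include proofs of
both.

\begin{lemma}\label{t5.1}
For every $t\in M$ the structure $H_t$ is mixed, with exponents $\Exp(F_t)$.
\end{lemma}

\begin{proof}
Let $u_j$ be the critical values of $F_t$, and let $H^j$ be the sum of the
$H^x$ with $F_t(x)=u_j$. It is mixed by (II) and remark \ref{t3.2}. Choose
$\theta$ and $\varepsilon$ such that for $j\neq k$ and
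$|\theta'-\theta|\leq2\varepsilon$ one has $u_j-u_k\notin e^{i\theta'}\R$. Then
definition \ref{t4.1} (b) holds.

The rays $u_j+e^{i\theta}\R_{\geq0}$ are disjoint. Retraction onto them and
excision decompose the group of thimbles at $z=e^{i\theta}$ into the groups of
thimbles of the critical points. Dualizing and continuing flatly, we get a real
isomorphism $\Psi_+$ over $\Omega_+$. The opposite rays give $\Psi_-$. Two rays
of opposite directions meet only if they start at the same $u_j$, and thimbles
over them meet only near a common critical point. So the pair $\Psi_\pm$
preserves $P$.

For $z\in\Omega_+$ and $F_t(x)=u_j$, the $x$-component of
$e^{u/z}\Psi_+^{-1}\hat\omega$ is given by the integrals
$$\int_0^{\infty\cdot e^{i\theta'}}e^{-s/z}\,\omega(\gamma(u_j+s))\,ds\ ,$$
where $\gamma$ runs through the cycles vanishing at $x$. By Cauchy's theorem we
may take any $\theta'$ with $|\theta'-\theta|\leq2\varepsilon$ and
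$|\theta'-\arg z|\leq\frac\pi2-\varepsilon$. By Watson's lemma the asymptotic
expansion on $\Omega_+$ is the termwise Laplace transform of the germ
$\omega_x$ of $\omega$ at $x$. The same expansion arises on $\Omega_-$. Up to
any given order in $s$, the germ $\omega_x$ agrees with one of the global
sections which define $H^x$. So the expansion is a power series with respect to
a holomorphic frame of $H^x$, and its constant term is the class of $\omega_x$
in $\Omega^{n+1}_x/dF_t\wedge\Omega^n_x$. Thus the constant term of
$e^{u/z}\Psi_\pm^{-1}$ is the isomorphism in (I).
\end{proof}

\begin{lemma}\label{t5.2}
Let $\rho\mapsto t_\rho$ be a holomorphic integral curve of $E$ with $t_0=t$.
Then $H_{t_\rho}\cong H_t(\rho)$.
\end{lemma}

\begin{proof}
Since $\nabla_{\zdz+E}$ has no pole, it lifts the flow
$(z,t)\mapsto(e^\rho z,t_\rho)$ to holomorphic isomorphisms of $H$, including
along $z=0$. For $z\neq0$ they are parallel transports. So they preserve
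$\nabla$, $P$ and the real structure.
\end{proof}

\begin{proof}[Proof of theorem \ref{t1.1}]
By lemma \ref{t5.1}, theorem \ref{t1.3} applies to $H_t$.
\end{proof}

\subsection{The CDV-structure}\label{s5.3}

A {\it CDV-structure} \cite[Definition 1.2]{He3} on a Frobenius manifold with
$d\in\R$ is a real analytic antilinear involution $\kappa$ of $TM$ subject to
three conditions.

$(\alpha)$ The form $h=g(\cdot,\kappa\,\cdot)$ is hermitian, its Chern
connection $D$ preserves $\kappa$, and $\kappa C_X\kappa$ is the $h$-adjoint of
$C_X$.

$(\beta)$ With $\QQ=D_E-\Lie_E-\frac{2-d}2$, the following connection is flat:
\begin{equation}\label{5.3}
D+\frac1zC+z\,\kappa C\kappa
+\Bigl(\frac1z\,\UU-\QQ-z\,\kappa\,\UU\kappa\Bigr)\frac{dz}z\ .
\end{equation}

$(\gamma)$ $\Lie_eh=0$ and $\Lie_{E-\ov E}h=0$.

\begin{proof}[Proof of theorem \ref{t1.2}]
In a holomorphic family of bundles on $\P^1$, the nontrivial members lie over
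an analytic subset of the base, and outside this subset the family is locally
trivial \cite[I.5]{Sab1}. By \eqref{2.1} the gluing matrix of $\hat H_t$
extends holomorphically when $t$ and $\ov t$ are treated as independent
variables. So $R$ is real analytic, and over $M-R$ global frames can locally be
chosen real analytic in $t$.

Likewise the set $R'$ of all $(t,\rho)\in M\times\C$ such that $H_t(\rho)$ is
not pure is real analytic. It is a proper subset by theorem \ref{t1.1}, hence
nowhere dense. By lemma \ref{t5.2} an interior point of $R$ would give an
interior point of $R'$. So $R$ is nowhere dense. For imaginary $\rho$, the
rotation $z\mapsto e^{-\rho}z$ commutes with $\tau$ up to a constant factor, so
it preserves purity. With lemma \ref{t5.2} this gives the invariance of $R$.

Over $M-R$ identify $TM=H|_{z=0}$ with the bundle of global sections of the
$\hat H_t$. Section \ref{s2.1} then defines $\kappa$, $h$ and $\QQ$ on $TM$.
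Let $X$ be a holomorphic vector field. At $z=0$ the operator $\nabla_X$ has the
polar part $C_X/z$, while $\nabla_{\ov X}$ is regular and induces the
holomorphic structure of $TM$. Since $\tau\nabla_X=\nabla_{\ov X}\tau$, the
roles are exchanged at $\infty$. By Liouville's theorem, on global sections
$$\nabla_X=D_X+\frac1zC_X\ ,\qquad
\nabla_{\ov X}=D_{\ov X}+z\,\kappa C_X\kappa\ ,$$
for a connection $D$ with $D^{0,1}=\ov\partial$ and $D\kappa=0$. Flatness of
$P=z^wg$ shows that $Dg=0$ and that $\QQ$ is $g$-skew. So $D$ is the Chern
connection of $h$, and $\QQ$ is $h$-selfadjoint by \eqref{2.4}. As $C_X$ is
$g$-symmetric, $(\alpha)$ holds. Moreover \eqref{5.3}, formed with this $\QQ$,
equals $\nabla-\frac w2\frac{dz}z$ and is flat.

The operators $\nabla_e+\frac1z$ and $\nabla_{\zdz+E}$ have no pole at $z=0$
and preserve the sections which vanish there. So they act on $TM$. Computing
these actions once with global sections and once with \eqref{5.2} gives
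$$D_e=\nabla^g_e=\Lie_e\ ,\qquad
D_E-\QQ=\nabla^g_E-\VV=\Lie_E+\tfrac{2-d}2\ .$$
The second identity completes $(\beta)$. Finally, $Dh=0$ implies
$\Lie_Xh=h((D_X-\Lie_X)\,\cdot\,,\cdot)$ and
$\Lie_{\ov X}h=h(\cdot,(D_X-\Lie_X)\,\cdot\,)$ for holomorphic $X$. Hence
$\Lie_eh=0$, and because $d$ is real,
$$\Lie_{E-\ov E}h=h(\QQ\,\cdot\,,\cdot)-h(\cdot,\QQ\,\cdot\,)=0\ .$$
This is $(\gamma)$.
\end{proof}

\begin{thebibliography}{SchSt}

\bibitem[BH]{BH} S. Balnojan, C. Hertling: Real Seifert forms and polarizing
forms of Steenbrink mixed Hodge structures. arXiv:1712.00383.

\bibitem[CaKS]{CaKS} E. Cattani, A. Kaplan, W. Schmid: Degeneration of Hodge
structures. Ann. of Math. {\bf 123} (1986), 457--535.

\bibitem[CV1]{CV1} S. Cecotti, C. Vafa: Topological--anti-topological fusion.
Nuclear Phys. B {\bf 367} (1991), 359--461.

\bibitem[CV2]{CV2} S. Cecotti, C. Vafa: On classification of $N=2$
supersymmetric theories. Comm. Math. Phys. {\bf 158} (1993), 569--644.

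\bibitem[Du]{Du} B. Dubrovin: Geometry and integrability of
topological-antitopological fusion. Comm. Math. Phys. {\bf 152} (1993),
539--564.

\bibitem[He2]{He2} C. Hertling: Frobenius manifolds and moduli spaces for
singularities. Cambridge Tracts in Math. 151, Cambridge University Press, 2002.

\bibitem[He3]{He3} C. Hertling: $tt^*$ geometry, Frobenius manifolds, their
connections, and the construction for singularities. J. Reine Angew. Math.
{\bf 555} (2003), 77--161. arXiv:math/0203054.

\bibitem[HS1]{HS1} C. Hertling, C. Sevenheck: Nilpotent orbits of a
generalization of Hodge structures. J. Reine Angew. Math. {\bf 609} (2007),
23--80. arXiv:math/0603564.

\bibitem[HS2]{HS2} C. Hertling, C. Sevenheck: Twistor structures,
$tt^*$-geometry and singularity theory. arXiv:0807.2199.

\bibitem[Ir]{Ir} H. Iritani: $tt^*$-geometry in quantum cohomology.
arXiv:0906.1307.

\bibitem[Mo]{Mo} T. Mochizuki: Asymptotic behaviour of variation of pure
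polarized TERP structure. Publ. RIMS {\bf 47} (2011), 419--534.
arXiv:0811.1384.

\bibitem[Ph]{Ph} F. Pham: La descente des cols par les onglets de Lefschetz,
avec vues sur Gauss--Manin. Ast\'erisque {\bf 130} (1985), 11--47.

\bibitem[Sab1]{Sab1} C. Sabbah: D\'eformations isomonodromiques et vari\'et\'es
de Frobenius. EDP Sciences and CNRS \'Editions, 2002.

\bibitem[Sab2]{Sab2} C. Sabbah: Fourier--Laplace transform of a variation of
polarized complex Hodge structure, II. arXiv:0804.4328.

\bibitem[SabS]{SabS} C. Sabbah, C. Schnell: Degenerating complex variations of
Hodge structure in dimension one. arXiv:2206.08166.

\bibitem[SK]{SK} K. Saito: Period mapping associated to a primitive form.
Publ. RIMS {\bf 19} (1983), 1231--1264.

\bibitem[SM]{SM} M. Saito: On the structure of Brieskorn lattice. Ann. Inst.
Fourier {\bf 39} (1989), 27--72.

\bibitem[SchSt]{SchSt} J. Scherk, J.H.M. Steenbrink: On the mixed Hodge
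structure on the cohomology of the Milnor fibre. Math. Ann. {\bf 271} (1985),
641--665.

\bibitem[Sch]{Sch} W. Schmid: Variation of Hodge structure: the singularities
of the period mapping. Invent. Math. {\bf 22} (1973), 211--319.

\bibitem[Va]{Va} A.N. Varchenko: Asymptotic Hodge structure in the vanishing
cohomology. Math. USSR Izv. {\bf 18} (1982), 469--512.

\end{thebibliography}

\end{document}
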